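\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\Aut}{\mathbb A}\newcommand{\K}{\mathcal K}\newcommand{\I}{\mathbf I}
\newcommand{\B}{\mathcal B}\newcommand{\Sch}{\mathcal S}
\newcommand{\CTL}{\mathrm{CTL}}\newcommand{\Lmu}{\mathrm L_\mu}
\newcommand{\X}{\mathsf X}\newcommand{\E}{\mathsf E}\newcommand{\AG}{\mathsf{AG}}
\newcommand{\fin}{\mathsf{fin}}\newcommand{\nat}{\mathsf{nat}}
\newcommand{\ord}{\mathsf{ord}}\newcommand{\scat}{\mathsf{scat}}
\newcommand{\rat}{\mathsf{rat}}
\newcommand{\emb}{\hookrightarrow}\newcommand{\tp}{\mathrm{tp}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\EXP}{\textsc{ExpTime}}\newcommand{\TEXP}{\textsc{2ExpTime}}

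\begin{document}
\title[Constraint Automata over Arbitrary Linear Orders]{Constraint Automata on
Infinite Data Trees:\\ From $\CTL^*(\Z)$ to Arbitrary Linear Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that satisfiability for $\CTL^*$ with local constraints is
\TEXP-complete over every linear order with at least two elements and finitely
many unary predicates, and over every nonempty class of such orders. No
computability assumption is needed. For $\CTL$ and the modal $\mu$-calculus the
problem is \EXP-complete. The bounds extend to infinite signatures with succinct
descriptions. These include the integers with constants and congruences in
binary, and so the theorem of Demri and Quaas on $\CTL^*(\Z)$. For arbitrary
infinite signatures we characterise decidability. The result fails for a partial
order of width two.
\end{abstract}
\maketitle

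\section{Introduction}

This paper concerns satisfiability for branching-time logics whose atomic
formulae compare data values at nearby states. The values are taken from a
linear order, and the choice of the order matters. The formula
$\AG(x<\X x\wedge x<y\wedge \X y=y)$ has a model over $\omega+1$ and none over
$\Z$. With branching, a formula can also require a copy of $\omega^n$, or a dense
set of points satisfying a given predicate, between two values.

Earlier results treat particular orders. Over $\Q$, satisfiability for $\CTL^*$
is in \TEXP~\cite{Gas09}. Carapelle, Kartzow and Lohrey proved decidability over
$\Z$ with constants and congruences, without a complexity
bound~\cite{CKL13,CKL16}. Demri and Quaas~\cite{DQ25}, building on~\cite{LOS20},
proved \TEXP-completeness for $\CTL^*$ and \EXP-completeness for $\CTL$ over $\Z$
and $\N$ with constants. The recent generic bounds of Demri and Gu~\cite{DG26}
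assume completion or compactness properties that already fail for $\Z$. For
automata on \emph{words}, Segoufin and Toru\'nczyk handle general linear orders
with finitely many unary predicates, under computability
assumptions~\cite{ST11}. To our knowledge, no result of this generality was
known for trees, even for decidability.

We prove that the complexity does not depend on the order. Over \emph{any} class
of linear orders with finitely many unary predicates, satisfiability is in \TEXP\
for $\CTL^*$ and in \EXP\ for $\CTL$ and the $\mu$-calculus. These bounds are
tight as soon as some order in the class has two elements
(Theorem~\ref{thm:main}). The orders may be uncountable and the predicates may be
undecidable. Theorem~\ref{thm:succinct} allows infinitely many predicates. It
contains the bounds of~\cite{DQ25} for $\Z$, and it also covers congruences and
the ordinals below $\varepsilon_0$ with all their constants.

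The proof follows the automata-based approach of~\cite{DQ25} and has two new
parts. First, every class of orders has a finite \emph{description} by nested
sums over four sorts of index orders: $\N$, well-orders, scattered orders and
$\Q$ (Section~\ref{sec:desc}). Second, a single regular condition on symbolic
trees handles all four sorts (Section~\ref{sec:ne}).

Section~\ref{sec:limits} determines how far the result extends. From a formula
one can compute finitely many orders whose presence as suborders characterises
its satisfiability over every domain. This gives a necessary and sufficient
condition for decidability over an arbitrary signature. Linearity cannot be
weakened to width two.

\section{Temporal Logics with Linearly Ordered Domains}

\subsection{Constraints and Kripke Structures}
A \emph{signature} is a decidable set of strings, used as names of unary
predicates. An \emph{ordered domain} is a nonempty linear order $D$ in which each
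name is interpreted by a subset. Constants are singleton predicates. A
\emph{term} has the form $\X^jx$, where $x$ is a variable and $j\ge0$ is written
in unary. A \emph{constraint} $\Theta$ is a Boolean combination of atoms $t<t'$,
$t=t'$ and $P(t)$. A \emph{Kripke structure over $D$} is a directed graph in
which every world has a successor and assigns a value in $D$ to each variable. On
a path $w_0w_1\cdots$, the term $\X^jx$ denotes the value of $x$ at $w_j$.

\subsection{The Logics}
State and path formulae of $\CTL^*$ are given by
\[
\phi::=\neg\phi\mid\phi\wedge\phi\mid\E\Phi,\qquad
\Phi::=\phi\mid\Theta\mid\neg\Phi\mid\Phi\wedge\Phi\mid\X\Phi\mid
\Phi\,\mathsf U\,\Phi,
\]
with the usual semantics and abbreviations. We write $\CTL$ and $\Lmu$ for
computation tree logic and the modal $\mu$-calculus with atoms $\E\Theta$. The
usual translation of $\CTL$ into $\Lmu$ is linear. A formula is \emph{satisfiable
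over} a class $\K$ of ordered domains if it holds at some world of a Kripke
structure over some member of $\K$. A single domain is treated as a one-element
class.

\subsection{Coloured Orders and Descriptions}
A formula mentions a finite set $J$ of names. The \emph{colour} of an element is
the set of names in $J$ that it satisfies. We therefore work with \emph{coloured
orders}, that is, linear orders with a map to a finite set $C$ of colours. We
write $K\emb L$ if there is a strictly increasing, colour-preserving map from $K$
to $L$. Such a map preserves the truth value of every constraint. Orders are
\emph{equivalent} if each embeds in the other. We write $K+L$ for concatenation,
$K\cdot I$ for the sum of copies of $K$ indexed by $I$, and $I^*$ for the reverse
of $I$. An order is \emph{scattered} if it contains no copy of $\Q$.

\emph{Schemes} are the expressions
\[
s::=c\mid s+s\mid\kappa(s),\qquad c\in C,\quad
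\kappa\in\{\fin,\nat,\nat^*,\ord,\ord^*,\scat,\rat\}.
\]
The \emph{depth} of $s$ is the maximal nesting of operators $\kappa$. An
\emph{assignment} $\I$ chooses a finite order $I_\fin$, a countable well-order
$I_\ord$ and a countable scattered order $I_\scat$, all nonempty. We always put
$I_\nat=\N$ and $I_\rat=\Q$, and a starred operator receives the reverse order.
The coloured order $s[\I]$ is defined by reading $c$ as one point of colour $c$,
reading $+$ as concatenation, and setting $\kappa(s)[\I]=s[\I]\cdot I_\kappa$.
For $n\ge1$, the assignment $\I_n$ has
\[
I_\fin=n,\qquad I_\ord=\omega^n,\qquad I_\scat=(\omega+\omega^*)^n .
\]
We abbreviate $s[\I_n]$ to $s[n]$. Note that $s[n]\emb s[n+1]$.

A finite set $\Sch$ of schemes \emph{describes} a class $\K$ of coloured orders
if:
\begin{enumerate}
\item[(D1)] every nonempty countable suborder of a member of $\K$ embeds in
$s[\I]$ for some $s\in\Sch$ and some $\I$;
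\item[(D2)] for all $s\in\Sch$ and $n\ge1$, the order $s[n]$ embeds in some
member of $\K$.
\end{enumerate}

\begin{thm}\label{thm:desc}
Every class of $C$-coloured orders has a description.
\end{thm}

The proof is postponed to Section~\ref{sec:desc}.

\begin{exa}
With one colour, $\{\ord(c)\}$ describes $\omega^\omega$, $\omega_1$ and the
class of all well-orders. The set $\{\fin(c)\}$ describes the class of finite
orders, and $\{\rat(c)\}$ describes the reals.
\end{exa}

\section{Tree Constraint Automata}

We use the automata of~\cite{DQ25}, with parity acceptance and without the finite
alphabet, which is irrelevant to nonemptiness. A \emph{tree constraint automaton}
(TCA) $\Aut$ has a degree $d$, variables $x_1,\dots,x_\beta$, finitely many
locations of which some are initial, a parity condition with $p$ priorities, and
finitely many transitions
\[
(q,(\Theta_0,q_0),\dots,(\Theta_{d-1},q_{d-1})).
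\]
Each $\Theta_i$ is a constraint on the variables $x_j$ (values at a node) and
$x'_j$ (values at its $i$-th child). A \emph{data tree} over $L$ maps
$\{0,\dots,d-1\}^*$ to $L^\beta$. A \emph{run} labels the nodes by locations, the
root by an initial one, so that each node and its children match a transition and
satisfy its constraints. The run is \emph{accepting} if every branch satisfies
the parity condition. The automaton is \emph{nonempty over $L$} if it has an
accepting run on some data tree over $L$.

Two observations are used throughout. Nonemptiness over $K$ implies nonemptiness
over $L$ whenever $K\emb L$. Nonemptiness over $L$ implies nonemptiness over some
countable suborder of $L$.

\section{Complexity of the Nonemptiness Problem for TCA}\label{sec:ne}

We first treat uncoloured orders of one \emph{sort}
$\sigma\in\{\nat,\ord,\scat,\rat\}$. The orders of sort $\sigma$ are the possible
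values of $I_\sigma$. We then combine the sorts.

\subsection{Symbolic Trees}
Fix $k$ registers. A \emph{frame} consists of a total preorder on
$\{\bot,r_1,\dots,r_k,r'_1,\dots,r'_k\}$, with $\bot$ as its unique least
element, and a marking. We identify a symbol with its equivalence class, write
$\prec$ for the strict order on classes, and put $\bot'=\bot$. For each triple
$a\prec z\prec b$, the \emph{marking} selects among the left half $(a,z)$ and the
right half $(z,b)$ as follows.
\[
\begin{array}{c|cccc}
\text{sort}&\nat&\ord&\scat&\rat\\ \hline
\text{marked halves}&\text{both}&\text{left}&\text{one, freely chosen}&\text{none}
\end{array}
\]
There are $2^{O(k^3)}$ frames.

A \emph{symbolic tree} labels each node by a frame. Primed registers stand for
the values at the node and unprimed ones for the values at its parent (at the
root these are dummy values). The tree is \emph{locally consistent} if the
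preorder on the primed registers at each node $v$ agrees with the preorder on the
unprimed registers at each child $vi$. A \emph{realisation} in an order $I$ gives
each node $v$ a map $g_v$ from the $2k$ registers to $I$ that induces the
preorder at $v$, in such a way that $g_{vi}(r_j)=g_v(r'_j)$. A tree is
\emph{regular} if it has finitely many distinct subtrees.

The \emph{interval graph} of a locally consistent tree has a vertex $(v,a,b)$ for
each node $v$ and all classes $a\prec b$ at $v$. It has two kinds of edges.
\begin{itemize}
\item For $a\prec z\prec b$, \emph{inner edges} lead from $(v,a,b)$ to $(v,a,z)$
and to $(v,z,b)$. Such an edge is marked if the corresponding half of the triple
is marked.
\item For $a,b\in\{\bot,r_1,\dots,r_k\}$ with $a'\prec b'$ at $v$, an unmarked
\emph{transfer edge} leads from $(v,a',b')$ to $(vi,a,b)$ for each child $vi$.
\end{itemize}
The condition we need is:
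\[
(\bigstar)\qquad\text{no path of the interval graph has infinitely many marked edges.}
\]

\begin{lem}\label{lem:sound}
If a tree of preorders has a realisation in an order $I$ of sort $\sigma$, then
the markings can be chosen so that $(\bigstar)$ holds.
\end{lem}

\begin{proof}
For $\rat$ there is nothing to prove. Otherwise, interpret $\bot$ as a new least
element added to $I$. It suffices to assign an ordinal $\nu(e,f)$ to each pair
$e<f$ so that passing to a half never increases $\nu$, and passing to a marked
half decreases it. Indeed, transfer edges leave the pair of values unchanged.

For $\nat$ and $\ord$, let $\nu(e,f)$ be the order type of $[e,f)$. A left half
is a proper initial segment and so has smaller type. A right half has no larger
type, and has smaller type when $[e,f)$ is finite.

For $\scat$, let $R_0$ be the set of all pairs $e<f$. Let $R_{\gamma+1}$ consist
of the pairs $(e,f)$ with $(e,z),(z,f)\in R_\gamma$ for some $z$, and take
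intersections at limit ordinals. By induction, the sets $R_\gamma$ decrease and
each is closed under enlarging the interval. They stabilise at a set in which
every pair splits into two pairs of the same set. This set is empty, since
repeated splitting would otherwise produce a copy of $\Q$. Let $\nu(e,f)$ be the
largest $\gamma$ with $(e,f)\in R_\gamma$. Then $\nu$ is monotone. The two halves
of a triple cannot both have value $\nu(e,f)$, for then
$(e,f)\in R_{\nu(e,f)+1}$. Mark a half with smaller value.
\end{proof}

\subsection{Satisfiability for Regular Locally Consistent Symbolic Trees}

\begin{lem}\label{lem:complete}
A regular locally consistent symbolic tree satisfying $(\bigstar)$ has a
realisation in the order $I_\sigma$ of $\I_n$, for all large $n$.
\end{lem}

\begin{proof}
Let $M$ be the number of triples consisting of a subtree and two classes of its
root frame. No path has more than $M$ marked edges. Otherwise two marked edges on
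it would start at vertices with the same triple. As edges never lead towards the
root, the segment between these vertices could be repeated forever, contradicting
$(\bigstar)$. Let $m_v(a,b)\le M$ be the maximal number of marked edges on a path
from $(v,a,b)$. This number never increases along an edge, and it decreases along
marked edges.

Define orders $U_m$ as follows. For $\rat$, put $U_m=\Q$. For the other sorts,
put $U_0=\emptyset$ and
\[
U_{m+1}=\begin{cases}
U_m+1+U_m&\text{for }\nat,\\
(U_m+1)\cdot\omega&\text{for }\ord,\\
(U_m+1)\cdot(\omega+\omega^*)&\text{for }\scat.
\end{cases}
\]
In all cases $U_m\emb U_{m+1}$. For $\ord$ and $\scat$ we have
$U_m+1+U_{m+1}\emb U_{m+1}$. For $\scat$ we also have
$U_{m+1}+1+U_m\emb U_{m+1}$. By the rules for markings, whenever
$a\prec z\prec b$ at $v$,
\begin{equation}\label{eq:split}
U_{m_v(a,z)}+1+U_{m_v(z,b)}\emb U_{m_v(a,b)}.
\end{equation}

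Let $H=1+(U_M+1)\cdot\omega$. Without its first point, $H$ embeds respectively in
$\N$, in a finite power of $\omega$, in a finite power of $\omega+\omega^*$, or
in $\Q$. So it suffices to realise the tree in $H$, with $\bot$ at the first
point.

Call a partial map $g$ from the classes at $v$ to $H$ \emph{good} if
$g(\bot)=\min H$ and, for all $a\prec b$ in its domain, $g(a)<g(b)$ and the open
interval $(g(a),g(b))$ contains a copy of $U_{m_v(a,b)}$. We claim that a good
map extends to any further class $z$. For $a\prec z$ and $b\succ z$ in the domain
of $g$, put
\begin{align*}
A_a&=\{e>g(a):U_{m_v(a,z)}\emb(g(a),e)\},\\
B_b&=\{e<g(b):U_{m_v(z,b)}\emb(e,g(b))\}.
\end{align*}
We need a point in all these sets. The sets $A_a$ are final segments of $H$, and
they are nonempty by the choice of $H$. There is at least one of them, since
$\bot\prec z$. Because $H$ is linear, one set $A_a$ is contained in all the
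others. If there is no $b$, take any point of this set. Otherwise one of the
initial segments $B_b$ is contained in all the others. For these $a$ and $b$,
goodness and~\eqref{eq:split} give a copy of $U_{m_v(a,z)}+1+U_{m_v(z,b)}$ in
$(g(a),g(b))$. Its middle point lies in $A_a\cap B_b$. This proves the claim.

At the root, extend the good map defined only on $\bot$ to a total one. Given a
total good map $g_v$, put $g_{vi}(a)=g_v(a')$ for $a\in\{\bot,r_1,\dots,r_k\}$.
This is well defined by local consistency. It is good because the transfer edges
give $m_{vi}(a,b)\le m_v(a',b')$. Extend it to a total good map and continue down
the tree.
\end{proof}

\begin{lem}\label{lem:dpa}
There is a deterministic parity word automaton with $2^{O(k^2\log(k+1))}$ states
and $O(k^2)$ priorities such that a locally consistent tree satisfies
$(\bigstar)$ iff the automaton accepts the sequence of frames on every branch.
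\end{lem}

\begin{proof}
Inner edges shrink the interval, so every infinite path follows an infinite
branch. A nondeterministic B\"uchi automaton can guess a violation of
$(\bigstar)$ on a branch. After an initial waiting phase, its state is a pair
$a,b\in\{\bot,r_1,\dots,r_k\}$ together with a bit. On reading a frame, it
chooses a possibly empty path of inner edges from $(a,b)$ to some $(a_1',b_1')$
and moves to $(a_1,b_1)$. The bit records whether this path has a marked edge,
and the states where it does are accepting.

This automaton has $O(k^2)$ states. A B\"uchi automaton with $m$ states can be
converted to a deterministic parity automaton with $2^{O(m\log m)}$ states and
$O(m)$ priorities~\cite{Pit07}. Apply this conversion and complement the result.
\end{proof}

\subsection{\EXP\ Upper Bound}

\begin{prop}\label{prop:scheme}
Let $\Aut$ be a TCA and $s$ a scheme of depth at most $h$. The following are
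equivalent.
\begin{enumerate}
\item[(I)] $\Aut$ is nonempty over $s[\I]$ for some $\I$.
\item[(II)] $\Aut$ is nonempty over $s[n]$ for some $n$.
\end{enumerate}
They can be decided in time $(|\Aut|\cdot|s|)^{\poly(\beta,d,p,h)}$.
\end{prop}

When they hold, we say that $\Aut$ is \emph{nonempty over $s$}.

\begin{proof}
An element of $s[\I]$ is given by a leaf of the syntax tree of $s$, which fixes
its colour, and one index for each operator above that leaf. To compare two
elements, scan the operators above both leaves, starting from the root. The first
pair of different indices decides, with the order reversed at a starred operator.
If there is no such pair, the left-to-right order of the leaves decides.

Give each of the four sorts $k=\beta h+1$ registers: one for each variable and
nesting level, and one spare register. An index is stored in the sort of its
operator, ignoring stars. Indices of $\fin$ are stored in the sort $\nat$. We
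require the spare register of that sort to have the same value at all nodes and
to exceed all indices of $\fin$. Unused registers hold arbitrary values.

A \emph{label} consists of a leaf for each of $x_1,\dots,x_\beta,x'_1,\dots,
x'_\beta$ and a frame for each sort, subject to the requirement on the spare
register. There are at most $|s|^{2\beta}2^{O(k^3)}$ labels. By the comparison
rule, the label of a node determines the truth value of every constraint on the
edge entering it.

Let $\mathbb B$ be the ordinary tree automaton on labelled trees that does three
things.
\begin{itemize}
\item It stores the current label and checks local consistency of the leaves and
frames.
\item It guesses a run of $\Aut$, evaluating constraints on the labels.
\item It runs the automaton of Lemma~\ref{lem:dpa} on every branch, once for each
sort.
\end{itemize}
Its acceptance condition is a conjunction of five parity conditions, hence a
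Streett condition with $O(p+k^2)$ pairs. It has
$(|\Aut|\cdot|s|)^{\poly(\beta,d,h)}$ transitions and can be built within the
same bound.

Assume (I). Encode an accepted data tree by leaves and registers, with
$I_\fin=\{0,\dots,m-1\}$ and with the value $m$ in the spare register. At the
root, let the dummy values equal the actual ones. By Lemma~\ref{lem:sound},
markings can be added so that $\mathbb B$ accepts the resulting labelled tree.

Suppose that $\mathbb B$ accepts some tree. Then it accepts a regular
tree~\cite{Rab72}. Apply Lemma~\ref{lem:complete} to each sort, and take $n$
large enough for all four sorts and for the value of the spare register. The
leaves and the realisations define a data tree over $s[n]$. The run of $\Aut$
guessed by $\mathbb B$ is an accepting run on it. This gives (II), which
trivially implies (I).

Finally, nonemptiness of a Streett tree automaton of degree $d$ with $m$
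transitions and $r$ pairs is decidable in time $(mdr)^{O(r)}$, by solving the
associated game~\cite{EJ99,PP06}.
\end{proof}

\begin{thm}\label{thm:tca}
If $\Sch$ describes $\K$, then a TCA is nonempty over some member of $\K$ iff it
is nonempty over some $s\in\Sch$. Consequently, nonemptiness is in \EXP\ for
every class of ordered domains over a finite signature.
\end{thm}

\begin{proof}
Use (D1) and (I) for one direction, and (II) and (D2) for the other. For a fixed
class, Theorem~\ref{thm:desc} provides a fixed $\Sch$.
\end{proof}

\section{Complexity of the Satisfiability Problems}

The translation into automata is standard and does not depend on the domain;
compare~\cite{CKL13,DQ25}.

\begin{lem}\label{lem:logic}
From a formula $\phi$ one can construct a TCA that is nonempty over exactly the
ordered domains over which $\phi$ is satisfiable. Its parameters $\beta$ and $d$
are polynomial in $|\phi|$. For $\Lmu$, the construction takes exponential time
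and $p$ is polynomial. For $\CTL^*$, it takes doubly exponential time and $p$ is
exponential.
\end{lem}

\begin{proof}
Let $m$ be the largest exponent of a term in $\phi$. For each variable $x=x^0$,
introduce variables $x^{-1},\dots,x^{-m}$. Call a tree \emph{coherent} if, for
$0\le j<m$, the value of $x^{-j-1}$ at each child equals the value of $x^{-j}$ at
its parent. Every tree model has a coherent expansion.

Let $\Theta^-$ be obtained from $\Theta$ by replacing each $\X^jx$ with
$x^{j-m}$. Let the proposition $p_\Theta$ hold at the nodes satisfying
$\Theta^-$. Obtain a propositional formula $\phi^a$ by replacing $\Theta$ with
$\X^mp_\Theta$ in $\CTL^*$, and $\E\Theta$ with $\Diamond^mp_\Theta$ in $\Lmu$.
On coherent trees, $\phi$ and $\phi^a$ are equivalent.

It suffices to consider full $d$-ary trees for a polynomial $d$. For $\CTL^*$
over any domain, a satisfiable formula in negation normal form with $e$
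existential subformulae has a full $(e+1)$-ary tree model~\cite{Gas09,CKL13}. For
$\Lmu$, unravel a model and expand it coherently. Take a positional winning
strategy in the evaluation game of $\phi^a$~\cite{EJ91}. At each node keep one
arbitrary successor and the successors chosen by the strategy, which number at
most $|\phi^a|$. Then duplicate subtrees to make the degree uniform.

The $d$-ary tree models of $\phi^a$ are recognised by a nondeterministic parity
automaton with the stated bounds: see~\cite{Var98} for the $\mu$-calculus, and
\cite{KVW00} with~\cite{MS95} for $\CTL^*$. In each transition, replace the
letter $Y$ by constraints that enforce coherence and state that $\Theta^-$ holds
at the current node iff $p_\Theta\in Y$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\K$ be any class of ordered domains over a finite signature, some member of
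which has at least two elements. Satisfiability over $\K$ is \TEXP-complete for
$\CTL^*$, and \EXP-complete for $\CTL$ and $\Lmu$.
\end{thm}

\begin{proof}
Fix a description of $\K$ and apply Lemma~\ref{lem:logic},
Theorem~\ref{thm:tca} and Proposition~\ref{prop:scheme}. The time for one scheme
$s$ of depth $h$ is
\begin{equation}\label{eq:time}
\big(2^{\poly(|\phi|)}\,|s|\big)^{\poly(|\phi|,h)}\ \text{for }\Lmu,\qquad
\big(2^{2^{\poly(|\phi|)}}|s|\big)^{\poly(2^{\poly(|\phi|)},h)}\ \text{for }\CTL^*.
\end{equation}
For hardness, replace each proposition $p$ by $\E(x_p=y_p)$, with fresh
variables. This reduces propositional $\CTL^*$ and $\CTL$ satisfiability, which
are \TEXP-hard~\cite{VS85} and \EXP-hard~\cite{FL79}, to the problems over $\K$.
\end{proof}

The description of $\K$ is a constant built into the algorithm. This is why no
effective presentation of $\K$ is needed. If descriptions are computed from the
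input instead, \eqref{eq:time} gives the following.

\begin{thm}\label{thm:succinct}
Let $\K$ be a class of ordered domains over any signature, some member of which
has at least two elements. Suppose that, given a set $J$ of names of total length
$n$, one can compute a description of $\K$ coloured by $J$.
\begin{enumerate}
\item If this takes time $2^{\poly(n)}$ and the depth is $\poly(n)$, all
conclusions of Theorem~\ref{thm:main} hold.
\item If this takes time $2^{2^{\poly(n)}}$ and the depth is $2^{\poly(n)}$,
satisfiability for $\CTL^*$ is \TEXP-complete.
\end{enumerate}
\end{thm}

\begin{cor}
The conclusions of Theorem~\ref{thm:main} hold over $\Z$ with all constants and
all predicates $x\equiv a\pmod b$, written in binary. Satisfiability for $\CTL^*$
is \TEXP-complete over $\varepsilon_0$ with all constants, written in hereditary
Cantor normal form with binary coefficients.
\end{cor}

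\begin{proof}
For $\Z$, let $M$ bound the absolute values of the constants in $J$, let $b$ be
the product of the moduli, and let $c_z$ be the colour of $z$. Every instance of
\[
\nat^*(c_{-M-b}+\dots+c_{-M-1})+c_{-M}+\dots+c_M+\nat(c_{M+1}+\dots+c_{M+b})
\]
is isomorphic to $\Z$ with this colouring. The scheme has exponential size and
depth one.

For $\varepsilon_0$, ordinal subtraction expresses each interval between the
constants as a sum of at most exponentially many powers $\omega^e$. Describe such
a power by $e$ nested operators $\nat$ if $e$ is finite, and by $\ord(c)$
otherwise, where $c$ is the colour of the non-constants. The sum of these schemes
and the colours of the constants, in their order, is a description of at most
exponential size and depth.
\end{proof}

\section{Proving the Existence of Descriptions}\label{sec:desc}

\subsection{Patterns and Types}
For nonempty $X\subseteq C$, let $\eta_X$ be $\Q$ coloured by $X$ so that each
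colour is dense. By the back-and-forth argument, $\eta_X$ is unique up to
isomorphism and contains every countable $X$-coloured order. \emph{Patterns} are
the terms
\[
\tau::=c\mid\eta_X\mid\tau+\tau\mid\tau\cdot\omega\mid\tau\cdot\omega^*,
\]
identified with the orders they denote. Every $s[n]$ is equivalent to a pattern.

Kruskal's theorem~\cite{Kru60} states that homeomorphic embedding is a
well-quasi-order on the terms over a finite ranked alphabet. Each operation above
is monotone for $\emb$, and its arguments embed in its value. So homeomorphic
embedding of patterns implies $\emb$. Hence \emph{every set of patterns has a
finite basis}: a finite subset $G$ such that every member of the set contains a
copy of a member of $G$.

An \emph{atom} is a pattern that is not a sum. If an atom embeds in $K+L$, then
it embeds in $K$ or in $L$. Indeed, every nonempty final segment of
$\tau\cdot\omega$ or of $\eta_X$ contains a copy of the whole, and so does every
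nonempty initial segment of $\tau\cdot\omega^*$ or of $\eta_X$.

Fix a finite set $G$ of patterns. Choose $N\ge1$ such that each member of $G$ is
a sum of at most $N$ atoms. Let $T$ be the finite set of nonempty sums of at most
$N$ atoms, each of which is a colour or a subterm of a member of $G$. Thus $T$
contains $G$ and $C$, up to bracketing. The \emph{type} of $L$ is
$\tp(L)=\{\tau\in T:\tau\emb L\}$. We write $K\sqsubseteq L$ if
$\tp(K)\subseteq\tp(L)$.

\begin{lem}\label{lem:comp}
If $K_i\sqsubseteq L_i$ for all $i\in I$, and $I$ is finite, $\omega$ or
$\omega^*$, then $\sum_{i\in I}K_i\sqsubseteq\sum_{i\in I}L_i$.
\end{lem}

\begin{proof}
Let $\tau=\alpha_1+\dots+\alpha_m\in T$ be a sum of atoms that embeds in
$K_0+K_1$. At most one atom meets both summands, and it has a copy inside one of
its two parts. So for some $j$, the first $j$ atoms embed in $K_0$ and the others
in $K_1$. Both sums are empty or in $T$, hence $\tau\emb L_0+L_1$. The finite
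case follows by induction.

Let $I=\omega$. If $\tau$ embeds in a finite partial sum, the finite case
applies. Otherwise fix a copy of $\tau$. Its first $m-1$ atoms lie in a finite
partial sum. The last atom must have the form $\rho\cdot\omega$, since any other
atom has a copy that is bounded above within it. Moreover, it meets infinitely
many $K_i$. Each copy of $\rho$ in it meets only finitely many $K_i$. So each
atom in the top-level sum of $\rho$ embeds in infinitely many $K_i$, and hence in
infinitely many $L_i$. Therefore $\rho\cdot\omega$ embeds in every tail of
$\sum L_i$. The first $m-1$ atoms embed in a finite partial sum of the $L_i$ by
the finite case. The case $I=\omega^*$ is symmetric.
\end{proof}

\subsection{Decomposing Countable Orders}
A scheme $s$ \emph{fits} $L$ if $L\emb s[\I]$ for some $\I$, and
$s[n]\sqsubseteq L$ for all $n$. Countable well-orders and countable scattered
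orders are closed under $\omega$-sums. So if countably many orders are fitted by
schemes without $\fin$, a single $\I$ serves for all of them. For a finite
nonempty set $Y$ of schemes, let $\Sigma Y$ be their sum in some fixed order.

\begin{lem}\label{lem:fit}
From $G$ one can compute a finite set $\Sch_G$ of schemes such that every
nonempty countable coloured order is fitted by a member of $\Sch_G$.
\end{lem}

\begin{proof}
Put $\B_0=C$ and
\begin{align*}
\B'_j&=\B_j\cup\{\kappa(\Sigma Y):\kappa\in\{\nat,\nat^*\},\
\emptyset\ne Y\subseteq\B_j\},\\
\B_{j+1}&=\B'_j\cup\{\kappa(\Sigma Y):\kappa\in\{\ord,\ord^*,\scat,\rat\},\
\emptyset\ne Y\subseteq\B'_j\}.
\end{align*}
Call an order \emph{$\B$-decomposable} if it is a finite sum of orders fitted by
members of $\B$. We prove by induction on $j$ that every nonempty countable $L$
with $|\tp(L)|\le j$ is $\B_j$-decomposable. The case $j=0$ is vacuous. Let
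$|\tp(L)|=j+1$. Call a convex subset of $L$ \emph{large} if its type is $\tp(L)$,
and \emph{small} otherwise. Small sets and singletons are $\B_j$-decomposable.

\emph{Step 1: an $\omega$-sum of nonempty $\B_j$-decomposable orders is
$\B'_j$-decomposable.} Write it as $K_0+K_1+\cdots$, where $s_i\in\B_j$ fits
$K_i$. Let $Y$ be the set of schemes that occur infinitely often, and take a tail
in which only these occur. The tail embeds in an instance of $\nat(\Sigma Y)$.
Choose a subsequence of the tail whose schemes cycle through $Y$. By
Lemma~\ref{lem:comp}, $\nat(\Sigma Y)[n]$ is $\sqsubseteq$ the sum of this
subsequence. So $\nat(\Sigma Y)$ fits the tail. The same holds for
$\omega^*$-sums, with $\nat^*$.

\emph{Step 2: condensation.} Put $x\sim y$ if the closed interval between $x$ and
$y$ is a finite sum of singletons and small sets. Convex subsets of small sets
are small, so $\sim$ is an equivalence relation with convex classes. Cut a class
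at any of its points. By countability, the right part is a finite sum or an
$\omega$-sum of singletons and small sets, and symmetrically for the left part.
By Step~1, every class is $\B'_j$-decomposable. If the quotient order
$\Lambda=L/{\sim}$ is finite, we are done.

\emph{Step 3: the quotient is infinite.} Let $Y\subseteq\B'_j$ be the set of
schemes used to decompose the classes, and put $t=\Sigma Y$. Then
$L\emb t[\I]\cdot\Lambda'$ for some $\I$, where $\Lambda'$ is obtained from
$\Lambda$ by replacing each point with a finite chain.

Every closed interval with endpoints in different classes is large. In particular
$L$ has two disjoint large intervals. By Lemma~\ref{lem:comp}, the orders
$K\sqsubseteq L$ are therefore closed under $+$, and so $t[n]\sqsubseteq L$ for
all $n$. If $\omega\emb\Lambda$, then $L$ contains an $\omega$-sum of large
intervals, so these orders are also closed under $K\mapsto K\cdot\omega$. The
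same holds for $\omega^*$. There are three cases.
\begin{itemize}
\item If $\Lambda$ is well-ordered, so is $\Lambda'$, and $\omega\emb\Lambda$.
Hence $t[n]\cdot\omega^n\sqsubseteq L$, and $\ord(t)$ fits $L$. Symmetrically, if
$\Lambda^*$ is well-ordered, then $\ord^*(t)$ fits $L$.
\item If $\Lambda$ is scattered and contains both $\omega$ and $\omega^*$, then
$\Lambda'$ is scattered and $t[n]\cdot(\omega+\omega^*)^n\sqsubseteq L$. Hence
$\scat(t)$ fits $L$.
\item Otherwise $\Q\emb\Lambda$, so $L$ contains a $\Q$-indexed sum of large
intervals. Let $X$ be the set of colours of $L$. Each large interval contains all
these colours, so $\eta_X\emb L$. Thus $L$ is equivalent to every instance of
$\rat(\Sigma X)$, and this scheme fits $L$.
\end{itemize}
This completes the induction.

\emph{Step 4: bounding the number of summands.} Put $\B=\B_{|T|}$. Let $\Sch_G$
consist of all sums of at most $2|T|+1$ schemes, each of which belongs to $\B$ or
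has the form $\fin(\Sigma Y)$ with $\emptyset\ne Y\subseteq\B$. Write
$L=K_1+\dots+K_m$, where $s_i\in\B$ fits $K_i$. Choose $n_0$ such that each
$\tp(s_i[n])$ is constant for $n\ge n_0$. Put $v_0=\emptyset$ and
$v_i=\tp((s_1+\dots+s_i)[n_0])$. These types increase with $i$, so
$v_i\ne v_{i-1}$ for at most $|T|$ indices.

Keep the summands $s_i$ with these indices. Replace each maximal block of the
other summands by $\fin(\Sigma Y)$, where $Y$ is the set of schemes in the block.
The result $s$ belongs to $\Sch_G$, and $L\emb s[\I]$ for a suitable $\I$. Let
$n\ge n_0$ and let $i$ lie in a replaced block. By Lemma~\ref{lem:comp},
appending $s_i[n]$ to any order whose type is the common type of that block
leaves the type unchanged. Hence $\tp(s[n])=v_m\subseteq\tp(L)$. Smaller $n$
follow by monotonicity, so $s$ fits $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:desc}]
Let $G$ be a finite basis of the set of patterns that embed in no member of $\K$.
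Let $\Sch$ consist of the schemes in $\Sch_G$ that fit some nonempty countable
suborder of a member of $\K$. Lemma~\ref{lem:fit} gives (D1). If $s\in\Sch$ fits
such a suborder $L$, then no member of $G$ embeds in $L$, and hence none embeds
in $s[n]$. Since $s[n]$ is equivalent to a pattern, it embeds in a member of $\K$
by the choice of $G$. This is (D2).
\end{proof}

\section{Arbitrary Signatures and Partial Orders}\label{sec:limits}

\subsection{A Characterisation of Decidability}
The \emph{pattern problem} for $\K$ takes a finite set $J$ of names and a pattern
with colours in $2^J$. It asks whether the pattern embeds in some member of $\K$
coloured by $J$.

\begin{lem}\label{lem:pattern}
From a pattern $\tau$ one can construct a TCA $\Aut_\tau$ and a $\CTL^*$ formula
$\phi_\tau$ such that, for every ordered domain $L$, the following are
equivalent: $\tau\emb L$; $\Aut_\tau$ is nonempty over $L$; $\phi_\tau$ is
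satisfiable over $L$.
\end{lem}

\begin{proof}
All runs of $\Aut_\tau$ are accepting. For each subterm of $\tau$, written as a
sum of atoms $\alpha_1+\dots+\alpha_m$, there is a location that is entered with
two bounds $x,y$. The automaton stays in this location along the leftmost branch,
keeps the bounds unchanged, and maintains values
\[
x<u_1\le w_1<\dots<u_m\le w_m<y.
\]
The initial location does the same for $\tau$, without bounds. At each step it
acts as follows for each $j$.
\begin{itemize}
\item If $\alpha_j$ is a colour, then $u_j=w_j$ has that colour and stays
unchanged.
\item If $\alpha_j=\rho\cdot\omega$, then $u_j$ stays unchanged and $w_j$
strictly increases to a value guessed in an auxiliary variable. Another child
enters the location for $\rho$, with the old and new values of $w_j$ as bounds.
The case $\rho\cdot\omega^*$ is symmetric.
\item If $\alpha_j=\eta_X$, then $u_j$ and $w_j$ stay unchanged, and another
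child enters a splitting location with these bounds. That location guesses one
point of each colour in $X$ strictly between its bounds. It is then entered again
in a separate child for each resulting gap.
\end{itemize}
Unused children enter a location without constraints.

In a run, the intervals $[u_j,w_j]$ only grow along the leftmost branch, and they
remain in order. By induction on subterms, the union of the $j$-th intervals
contains a copy of $\alpha_j$. So $\tau\emb L$. Conversely, a copy of $\tau$
gives a run: choose the values for $\alpha_j$ inside its copy, using points from
every second copy of $\rho$ when $\alpha_j$ is $\rho\cdot\omega$ or
$\rho\cdot\omega^*$.

If $\tau$ is a single colour, let $\phi_\tau$ say that some variable has this
colour. Otherwise $\tau$ has at least two points. Let $p_q$ abbreviate
$\E(x_q=y_q)$, let $q_{\rm in}$ be the initial location, read $x'$ as $\X x$, and
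use fresh variables $z,z_1$ to define $\phi_\tau$ as
\[
\E(z<z_1)\wedge p_{q_{\rm in}}\wedge\AG\bigwedge_q\Big(p_q\to
\bigvee_{(q,(\Theta_i,q_i)_i)}\ \bigwedge_i\E(\Theta_i\wedge\X p_{q_i})\Big).
\]
Here the disjunction ranges over the transitions from $q$. A model unfolds into a
run, and a run over a domain with at least two elements yields a model.
\end{proof}

\begin{thm}\label{thm:basis}
From a formula $\phi$ of $\CTL^*$ or $\Lmu$ one can compute a finite set $G$ of
patterns such that, for every ordered domain $L$, the formula $\phi$ is
satisfiable over $L$ iff some member of $G$ embeds in $L$. Consequently, for any
class $\K$ over any signature, $\CTL^*$ satisfiability over $\K$ is decidable iff
the pattern problem for $\K$ is decidable.
\end{thm}

\begin{proof}
Let $\Aut$ be the TCA for $\phi$ from Lemma~\ref{lem:logic}. Enumerate the finite
sets $G$ of patterns until one is found such that:
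\begin{enumerate}
\item $\Aut$ is nonempty over every $\tau\in G$;
\item whenever $\Aut$ is nonempty over $s\in\Sch_G$, some $\Aut_\tau$ with
$\tau\in G$ is nonempty over $s$.
\end{enumerate}
Both tests are effective by Proposition~\ref{prop:scheme}. For (1), note that a
pattern is equivalent to every instance of the scheme obtained from it by using
$\nat$, $\nat^*$ and $\rat$.

The search terminates. Take a finite basis $G$ of the patterns over which $\Aut$
is nonempty. If $\Aut$ is nonempty over $s$, it is nonempty over some $s[n]$.
This order is equivalent to a pattern and so contains a member of $G$. Thus (1)
and (2) hold.

Now let $G$ pass both tests. If a member of $G$ embeds in $L$, then $\Aut$ is
nonempty over $L$ by (1). Conversely, suppose $\Aut$ is nonempty over $L$, and
hence over a countable $L_0\subseteq L$. Some $s\in\Sch_G$ fits $L_0$, so $\Aut$
is nonempty over $s$. By (2), some $\tau\in G$ embeds in some $s[n]$. Since
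$s[n]\sqsubseteq L_0$, we get $\tau\emb L$.

The last assertion follows from the first and from Lemma~\ref{lem:pattern}.
\end{proof}

\subsection{Linearity Is Needed}

\begin{prop}
There is a partial order with no three pairwise incomparable elements over which
$\CTL^*$ satisfiability is undecidable.
\end{prop}

\begin{proof}
On $\Z$, put $x\lhd y$ iff $y-x\ge2$. Among any three integers, two are
comparable. Moreover $y=x+1$ iff there is $z$ with
$x\lhd z\wedge\neg(x\lhd y)\wedge\neg(y\lhd z)$, and the witness $z$ can be held
in a fresh variable. Given a two-counter machine, represent each counter by the
difference between a variable and a variable that never changes. Represent
control states by equalities. One step of the machine is then a constraint
$\Theta$, and the initial configuration is a constraint $\Theta_0$. The formula
$\E(\Theta_0\wedge\mathsf G\,\Theta)$ is satisfiable iff the machine runs
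forever.
\end{proof}

The last step is the known undecidability argument for successor
constraints~\cite{DD07}.

\section{Related Work}

\subsection{Symbolic Trees}
The use of a regular condition that is necessary for all symbolic models and
sufficient for regular ones comes from~\cite{DD07,LOS20,DQ25}. For the sort
$\nat$, our condition $(\bigstar)$ plays the role of the condition used in those
papers, and Lemma~\ref{lem:complete} replaces the analysis of paths
in~\cite[Section~8]{DQ25}. Measuring differences between variables is familiar
from termination analysis~\cite{BA11}. Extending a valuation one point at a time
is a classical argument for temporal constraint networks~\cite{DMP91}. Coding
lexicographic orders by tuples of registers appears in~\cite{CKL13}.

\subsection{Decompositions of Linear Orders}
Patterns and schemes are variants of the expressions of L\"auchli and
Leonard~\cite{LL66}. The finite basis property is a special case of Laver's
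theorem~\cite{Lav71}. The proof of Lemma~\ref{lem:fit} adapts the condensation
method of Hausdorff, as used by Shelah~\cite{She75}. The enumeration in
Theorem~\ref{thm:basis} follows an idea of Valk and Jantzen~\cite{VJ85}.

\subsection{Other Domains}
Carapelle, Feng, Kartzow and Lohrey prove decidability over the classes of
semi-linear orders and of ordinal trees, and report triply exponential
bounds~\cite{CFKL17}. Toru\'nczyk and Zeume study tree automata with suprema and
infima constraints over a complete dense order~\cite{TZ22}. Michaliszyn proves
decidability and undecidability results for automata on words whose data are
strings~\cite{Mic26}. These results concern other relations or non-local
constraints, and are incomparable with ours.

\section{Concluding Remarks}

The complexity established by Demri and Quaas for $\Z$ is the complexity over
every nontrivial linear order with finitely many unary predicates. With
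infinitely many predicates, the pattern problem is the only obstacle to
decidability. Theorem~\ref{thm:main} is non-uniform in the domain, and we give no
complexity bound for computing the patterns in Theorem~\ref{thm:basis}. We leave
open whether Theorem~\ref{thm:main} holds for every class of coloured tree
orders. Our extension argument in Lemma~\ref{lem:complete} uses linearity and
does not apply to them.

\end{document}
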